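\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\B}{\{0,1\}}

\begin{document}
\title{A Short Impossibility Proof for Common Randomness Extraction from Distributed Santha-Vazirani Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distributed Santha-Vazirani (SV) source is a sequence of pairs, each drawn from a distribution that an adversary selects from a finite list after seeing the earlier pairs. Two parties observe one coordinate each and try to agree on an unbiased bit without communicating. Beigi, Etesami and Gohari proved that the parties must fail unless some non-zero function of their common data has mean zero under every distribution on the list.

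We give a short proof of this theorem in full generality. It consists of a variance inequality for a single pair and an induction, and it makes no use of maximal correlation. The impossibility theorems for generalized SV sources and for i.i.d.\ pairs without common data are special cases.
\end{abstract}

\section{Introduction}

Many algorithms and protocols ask for fair random bits, while the available sources are biased and correlated. A \emph{deterministic extractor} is a fixed function that produces an almost fair bit from every source in a given class. Santha and Vazirani~\cite{SV} found a simple class that has no extractor: the sequences produced by an adversary who holds two oppositely biased coins and decides, before each toss, which one to use. A very short proof of their result is due to Reingold, Vadhan and Wigderson~\cite{RVW}.

\vspace{.2in}
\noindent
{\bf Deterministic extractors for generalized SV sources.}
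Beigi, Etesami and Gohari~\cite{BEG} replaced the two coins by a finite collection of dice. They showed that extraction requires a non-zero function of the faces whose mean is zero for every die, and that such a function suffices if its variance is positive for every die. Beigi, Bogdanov, Etesami and Guo~\cite{BBEG} later closed the gap between these conditions and obtained exponentially small bias under the second one.

\vspace{.2in}
\noindent
{\bf Common randomness extractors.}
Suppose now that each face carries a pair $(A,B)$, that Alice sees only $A$ and Bob only $B$, and that they want the \emph{same} almost fair bit. With a single die this is the setting of G\'acs and K\"orner~\cite{GK} and Witsenhausen~\cite{W}. There the parties succeed exactly when their \emph{common data} $C$, the part of the outcome that each of them can compute with certainty, is not constant.

The main theorem of~\cite{BEG} extends the negative half of this result to any finite collection of dice: a common bit can be extracted only if some non-zero function of $C$ has mean zero for every die. We reprove it as Theorem~\ref{thm:main}, with no further assumption on the dice.

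\vspace{.2in}
\noindent
{\bf Example.}
Take two dice, each producing a bit $C$ and, independently of it, a pair of fair bits $(A',B')$. For the first die $\Pr[C=1]=1/3$ and $\Pr[A'\ne B']=0.01$. For the second these probabilities are $2/3$ and $0.02$. Alice sees $(C,A')$ and Bob sees $(C,B')$. The parties can have perfect agreement, by using $C$, or perfect fairness, by using $A'$ and $B'$. The theorem says that no processing of any number of throws brings them arbitrarily close to having both.

\vspace{.2in}
\noindent
{\bf Proof techniques.}
We let the adversary play adaptively when it tries to bias a bit, but we measure disagreement under one fixed i.i.d.\ source, in which every die is chosen uniformly at random. For one throw of this source, and for $[0,1]$-valued functions $X$ of $A$ and $Y$ of $B$, we show that
\[
\Var[X]\le K\,\Var[X-Y]+K\cdot(\text{the most by which a choice of die can raise the mean of }X).
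\]
In words, whatever randomness Alice gains from a throw is paid for either by disagreement with Bob or by exposure to the adversary. The inequality holds by compactness, because the hypothesis of the theorem says that the right side vanishes only for constant functions. An induction then adds up these payments over all throws.

\vspace{.2in}
\noindent
{\bf Relation to earlier proofs.}
Induction on the adversary's optimal values, a quadratic potential with a large linear term, and the use of compactness all come from~\cite{BEG}. The proof there (Appendix~D) tracks a third optimal value, the worst-case probability that both parties output $0$. Its induction step is therefore checked at a die that depends on the protocol, and so needs estimates valid for every die. To obtain them it perturbs the dice, bounds their conditional maximal correlations, makes two successive orthogonal decompositions with a compactness lemma for each, and estimates the resulting cross terms.

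The new point here is to take all second moments under the single averaged die. The third value then disappears, and Lemma~\ref{lem:one} replaces all of the steps just listed. For one party, a mean-variance inequality already drives the impossibility proof in~\cite{BBEG}. Induction on variances is also a standard way to tensorize measures of correlation (see, e.g.,~\cite{BG}). We know of no proof of the distributed theorem outside~\cite{BEG}. Our comparison is with the arXiv version of that paper; we have not consulted the text of the journal version.

\vspace{.2in}
\noindent
{\bf Notations.}
All alphabets are finite. Dice are indexed by a finite non-empty set $\mathcal S$, and $\E_{(s)}$ and $\Var_{(s)}$ refer to one throw of die $s$. We write $C^n$ for $(C_1,\dots,C_n)$. The proof of the main theorem is in Section~\ref{sec:dist} and uses no result of Section~\ref{sec:gen}, which is included to give the complete characterization in Corollary~\ref{cor:char}.

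\section{Randomness extraction from generalized SV sources}\label{sec:gen}

\begin{definition}[Generalized SV source]
Let $p_s$, $s\in\mathcal S$, be distributions on $\mathcal C$. A \emph{strategy} of the adversary chooses at each time $i$ a die $s_i$, as a possibly random function of $C^{i-1}$, and $C_i$ is then drawn from $p_{s_i}$. \emph{Randomness can be extracted} from this source if for every $\epsilon>0$ there are $n$ and $\Gamma:\mathcal C^n\to\B$ such that $|\Pr[\Gamma(C^n)=1]-1/2|\le\epsilon$ under every strategy.
\end{definition}

\subsection{A sufficient condition}

\begin{theorem}[\cite{BEG}]\label{thm:suff}
If some $\psi:\mathcal C\to\mathbb R$ satisfies $\E_{(s)}[\psi]=0$ and $\Var_{(s)}[\psi]>0$ for all $s$, then randomness can be extracted.
\end{theorem}

We use a variant of the martingale with shrinking steps from~\cite{BBEG}. The function $\sqrt{z(1-z)}$ in its analysis is familiar from channel polarization (see, e.g.,~\cite{GX}).

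\begin{proof}
Scale $\psi$ so that $|\psi|\le1$, and let $v=\min_s\Var_{(s)}[\psi]$. Put
\[
Z_0=\tfrac12,\qquad Z_i=Z_{i-1}+Z_{i-1}(1-Z_{i-1})\,\psi(C_i),\qquad W_i=\sqrt{Z_i(1-Z_i)}.
\]
Under every strategy $Z_i$ is a martingale with values in $(0,1)$. Write $z=Z_{i-1}$, $t=\psi(C_i)$ and $m=1+(\frac12-z)t\in[\frac12,\frac32]$. Then
\[
W_i/W_{i-1}=\sqrt{(1+(1-z)t)(1-zt)}=\sqrt{m^2-t^2/4}\le m-t^2/12.
\]
Given the past, the right side has mean at most $1-v/12$. Hence $\E[W_n]\le(1-v/12)^n$. Let $\Gamma=1$ if $Z_n\ge1/2$ and $\Gamma=0$ otherwise. Since $|\Gamma-Z_n|=\min\{Z_n,1-Z_n\}\le W_n$ and $\E[Z_n]=1/2$, we get $|\E[\Gamma]-1/2|\le(1-v/12)^n$.
\end{proof}

\subsection{A necessary condition}

\begin{theorem}[\cite{BEG}]\label{thm:nec}
If $\psi=0$ is the only function on $\mathcal C$ with $\E_{(s)}[\psi]=0$ for all $s$, then randomness cannot be extracted.
\end{theorem}

This is the case $A=B=C$ of Theorem~\ref{thm:main} below, with both parties applying the same extractor.

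\section{Distributed SV sources}\label{sec:dist}

\begin{definition}[Distributed SV source]
Let $p_s$, $s\in\mathcal S$, be distributions on $\mathcal A\times\mathcal B$. At each time $i$ the adversary chooses $s_i$, as a possibly random function of all earlier pairs, and $(A_i,B_i)$ is drawn from $p_{s_i}$.

A \emph{protocol} is a pair of functions $\Gamma:\mathcal A^n\to\B$ and $\Lambda:\mathcal B^n\to\B$, for some $n$. It has \emph{error at most $\epsilon$} if, under every strategy, $\Pr[\Gamma(A^n)=1]$ and $\Pr[\Lambda(B^n)=1]$ are within $\epsilon$ of $1/2$ and $\Pr[\Gamma(A^n)\ne\Lambda(B^n)]\le\epsilon$. \emph{Common randomness can be extracted} if there are protocols of arbitrarily small error.
\end{definition}

\subsection{Common data}

Define the averaged die
\[
q=\frac1{|\mathcal S|}\sum_{s}p_s .
\]
For the rest of this section, $\E$ and $\Var$ without a subscript refer to independent throws of $q$. The adversary can produce such throws by always choosing a uniformly random die. A letter of $\mathcal A$ or $\mathcal B$ that has probability zero under $q$ never occurs, and we delete all such letters.

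\begin{definition}[Common data]
Join $a\in\mathcal A$ to $b\in\mathcal B$ by an edge if $q(a,b)>0$, that is, if some die can show $(a,b)$. Let $\mathcal C$ be the set of connected components of this bipartite graph. The \emph{common data} $C\in\mathcal C$ is the component containing the edge $(A,B)$.
\end{definition}

Each party can compute $C$ from its own letter. The hypothesis of the main theorem is the following.
\begin{equation}\label{eq:H}
\text{The only $\psi:\mathcal C\to\mathbb R$ with $\E_{(s)}[\psi(C)]=0$ for all $s\in\mathcal S$ is $\psi=0$.}\tag{H}
\end{equation}

\subsection{A variance inequality for one throw}

\begin{lemma}\label{lem:one}
Assume~\eqref{eq:H}. There is $K\ge1$ such that all $X:\mathcal A\to[0,1]$ and $Y:\mathcal B\to[0,1]$ satisfy
\[
\Var[X]\le K\,\Var[X-Y]+K\big(\max_s\E_{(s)}[X]-\E[X]\big).
\]
\end{lemma}

\begin{proof}
On the finite-dimensional space of pairs $U:\mathcal A\to\mathbb R$, $V:\mathcal B\to\mathbb R$ with $\E[U]=\E[V]=0$, consider
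\[
N(U,V)=\E[(U-V)^2]+\big(\max_s\E_{(s)}[U]\big)^2 .
\]
Suppose that $N(U,V)=0$. Then $U(a)=V(b)$ on every edge, so $U=V=\psi(C)$ for some $\psi:\mathcal C\to\mathbb R$. The numbers $\E_{(s)}[\psi(C)]$ have maximum $0$ and average $\E[U]=0$, so they all vanish. By~\eqref{eq:H}, $U=V=0$.

The continuous function $N$ is therefore at least $1/K$, for some $K\ge 1$, on the compact sphere $\E[U^2]+\E[V^2]=1$. Since $N(tU,tV)=t^2N(U,V)$ for $t\ge0$, it follows that $\E[U^2]\le K\,N(U,V)$ on the whole space. Apply this to $U=X-\E[X]$ and $V=Y-\E[Y]$. The number $\max_s\E_{(s)}[U]$ then lies in $[0,1]$, so it is at least its square.
\end{proof}

\subsection{Common random bit extraction}

\begin{theorem}[\cite{BEG}]\label{thm:main}
If a distributed SV source satisfies~\eqref{eq:H}, then common randomness cannot be extracted from it.
\end{theorem}

\begin{proof}
Take $K$ from Lemma~\ref{lem:one} and let
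\[
\phi(x,y)=x^2-K(x-y)^2+3K(x+y).
\]
Both partial derivatives of $\phi$ are at least $K$ on $[0,1]^2$. For $f:\mathcal A^n\to[0,1]$ and $g:\mathcal B^n\to[0,1]$, let $\alpha(f)$ and $\beta(g)$ be the largest expected values of $f(A^n)$ and of $g(B^n)$, each maximized separately over all strategies. We claim that
\begin{equation}\label{eq:claim}
\E\big[\phi(f(A^n),g(B^n))\big]\le\phi(\alpha(f),\beta(g)).
\end{equation}

For $n=0$ the functions are constants and the two sides are equal. For $n\ge1$, fix the first letters and put $X(a)=\alpha(f(a,\cdot))$ and $Y(b)=\beta(g(b,\cdot))$. An optimal adversary chooses a first die and then plays optimally on the remaining throws. Since also $q$ is the average of the dice,
\begin{equation}\label{eq:rec}
\alpha(f)=\max_s\E_{(s)}[X]\ge\E[X],\qquad \beta(g)=\max_s\E_{(s)}[Y]\ge\E[Y].
\end{equation}
Therefore
\begin{align*}
\E\big[\phi(f(A^n),g(B^n))\big]
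&\le\E[\phi(X,Y)]\\
&=\phi(\E[X],\E[Y])+\Var[X]-K\,\Var[X-Y]\\
&\le\phi(\E[X],\E[Y])+K\big(\alpha(f)-\E[X]\big)\\
&\le\phi(\alpha(f),\beta(g)).
\end{align*}
The first line is the induction hypothesis, applied for each value of $(A_1,B_1)$. The second expands the squares in $\phi$, and the third is Lemma~\ref{lem:one}. The fourth follows from~\eqref{eq:rec} and the bound on the derivatives of $\phi$. This proves~\eqref{eq:claim}.

Now let $(f,g)$ be a protocol with error at most $\epsilon\le1/2$. As $f$ and $g$ are bits,
\begin{equation}\label{eq:lower}
\E[\phi(f,g)]=\E[f]-K\Pr[f\ne g]+3K\,\E[f+g]\ \ge\ \tfrac12+3K-(7K+1)\epsilon .
\end{equation}
On the other hand $\alpha(f),\beta(g)\le\frac12+\epsilon$, so
\[
\phi(\alpha(f),\beta(g))\le\phi(\tfrac12+\epsilon,\tfrac12+\epsilon)\le\tfrac14+3K+(6K+2)\epsilon .
\]
By~\eqref{eq:claim} we get $\epsilon\ge1/(52K+12)$, a positive bound that does not depend on $n$.
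\end{proof}

\begin{remark}
The same bound holds if the parties have independent private randomness. Let $f$ and $g$ be their conditional probabilities of outputting $1$ given what they observe. Given $(A^n,B^n)$, they disagree with probability
\[
d=f(1-g)+g(1-f)=(f-g)^2+f(1-f)+g(1-g).
\]
Since $K\ge1$, we have $f^2-K(f-g)^2\ge f-Kd$. So the lower bound in~\eqref{eq:lower} still holds, and the rest of the proof is unchanged.
\end{remark}

\begin{remark}
Agreement was used only for i.i.d.\ throws of $q$, so the theorem remains true when agreement is required of that one source alone. With a single die and a connected graph, $\mathcal C$ is one point and~\eqref{eq:H} holds. This recovers the impossibility result of Witsenhausen~\cite{W}.
\end{remark}

Combining the two directions gives the characterization of the non-degenerate case.

\begin{corollary}[\cite{BEG}]\label{cor:char}
Suppose that every die gives positive probability to every value of the common data $C$. Then the following are equivalent:
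\begin{enumerate}
\item[(i)] common randomness can be extracted from the distributed source;
\item[(ii)] some non-zero $\psi:\mathcal C\to\mathbb R$ has $\E_{(s)}[\psi(C)]=0$ for all $s$;
\item[(iii)] randomness can be extracted from the generalized SV source whose dice are the distributions of $C$ under the $p_s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii). By the positivity assumption, a function as in (ii) has positive variance for every die, so Theorem~\ref{thm:suff} gives (iii). Finally, under any strategy for the distributed source, the distribution of $C_i$ given $C^{i-1}$ is a mixture of the dice in (iii). Both parties can therefore apply the extractor of (iii) to $C^n$, which gives (i).
\end{proof}

\section{Future Work}

The lower bound $1/(52K+12)$ is not optimized. It would be interesting to know how closely the best constant in Lemma~\ref{lem:one} determines the smallest achievable error. Our adversary also needs the optimal values $\alpha$ and $\beta$, which may be hard to compute, so the proof does not address the question in~\cite{BEG} about efficient adversaries.

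\end{document}
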